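\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}

\title{On disconnection probabilities and maximal flows\\ for Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be the maximal number of disjoint open paths between two sets of
vertices, for independent percolation on an arbitrary graph. We prove that
$\PP(N=0)\leq\exp(-\EE N/2)$. The bound does not involve the size of the
graph, the lengths of the paths or the edge probabilities, and it is optimal
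up to the factor $2$. More precisely, $N$ is dominated by a mixed Poisson
variable which vanishes exactly when $N$ does and has mean at most
$-2\log\PP(N=0)$. This establishes, up to that factor, the first-moment
consequence of a conjecture of Gladkov. On $\mathbb Z^d$, it shows that the
flow constant is at most twice the surface tension, for every $d$ and every~$p$.
\end{abstract}

\section{Introduction}

Keep each edge of a graph with some probability, independently of the other
edges, and fix two sets of vertices $A$ and $B$. There are two classical ways
to measure how strongly $A$ is then connected to $B$. The first looks at a
typical configuration and counts the disjoint open paths from $A$ to $B$.
Their maximal number $N$ is the \emph{maximal flow}, and we write $m=\EE N$.
The second looks at an atypical configuration: it is the cost
$\lambda=-\log\PP(N=0)$ of destroying all the connections. For opposite faces
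of a large box in $\mathbb Z^d$, these quantities per unit area give the
\emph{flow constant}~\cite{Kesten} and the \emph{surface
tension}~\cite{ACCFR}, respectively.

In one direction, the comparison is well understood. If disconnection is still
unlikely after a slight decrease of the edge probabilities, then the flow is
large~\cite{ACCFR,CC}. The converse problem is whether a large mean flow always
makes disconnection exponentially unlikely, as it would if the $m$ paths had to
be destroyed independently.

The usual tools do not answer this. The van den Berg--Kesten (BK)
inequality~\cite{BK} only gives $\PP(N=0)\leq 1/(1+m)$, and its recent
quantitative versions~\cite{Tesio} have a gain that depends on the influences
of individual edges. Janson's inequality~\cite{Janson} needs a second-moment
estimate on the number of open paths. Talagrand's inequality~\cite{Talagrand}
needs short certificates, whereas a path may be arbitrarily long and a cutset
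may contain arbitrarily many closed edges. On $\mathbb Z^d$, exponential bounds
have been obtained by controlling the size of minimal cutsets~\cite{Zhang,RT},
with constants that depend on the dimension and on the supercritical parameter.

A precise prediction comes from Gladkov~\cite{Gladkov}, who conjectured that,
on every graph, the tail of $N$ is no heavier than that of a Poisson variable.
His conjecture implies that $N$ is stochastically dominated by a Poisson
variable of parameter $\lambda$, and in particular that $m\leq\lambda$. He
proved a related inequality for two and three paths in planar graphs with both
terminals on one face. For general graphs, the best bound on $m$ in terms of
$\lambda$ that we know of in the literature is the one given by the BK
inequality, $m\leq e^{\lambda}-1$.

Here we answer the converse problem positively, by proving that
$m\leq2\lambda$ on every graph. We also obtain a Poisson domination, but with a
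random parameter. We do not prove Gladkov's conjecture itself, which would
require that parameter to be deterministic.

\section{Background}

\subsection{The setting}\label{sec:setting}

Let $G=(V,E)$ be a finite graph. Parallel edges are allowed, and each edge is
either undirected, in which case it can be traversed both ways, or directed.
A configuration is an element $\omega\in\{0,1\}^E$, and the edge $e$ is
\emph{open} if $\omega(e)=1$. We denote by $\PP$ the product measure under
which $e$ is open with probability $p_e$. Edges with $p_e=0$ play no role, so
we assume that $p_e\in(0,1]$. We write $\omega^e$ for the configuration
obtained from $\omega$ by opening $e$.

\begin{definition}
Let $A$ and $B$ be disjoint sets of vertices. We denote by $N=N(\omega)$ the
maximal number of edge-disjoint open paths from $A$ to $B$, and we set
\begin{equation}
D:=\{N=0\},\qquad m:=\EE N,\qquad \lambda:=-\log\PP(D)\in[0,\infty].
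\end{equation}
An edge $e$ is \emph{pivotal} for a configuration $\eta\in D$ if
$\eta^e\notin D$.
\end{definition}

We record two standard facts.
\begin{enumerate}
\item \emph{Menger's theorem}: $N$ is the smallest size of a set of open edges
that meets every open path from $A$ to $B$.

\item \emph{Site percolation is a special case}. Replace each vertex $v$ by a
directed edge $v^-\to v^+$, open when $v$ is open. Add a directed edge
$u^+\to v^-$, open with probability one, whenever one can step from $u$ to $v$.
Then $N$, computed from $A^-$ to $B^+$, counts vertex-disjoint open paths in
the original graph.
\end{enumerate}

\subsection{Two classical inequalities}

The BK inequality~\cite{BK} implies that, for all integers $i,j\geq0$,
\begin{equation}\label{eq:BK}
\PP(N\geq i+j)\leq\PP(N\geq i)\,\PP(N\geq j).
\end{equation}
Thus $\PP(N\geq k)\leq(1-e^{-\lambda})^k$, and summing over $k\geq1$ gives the
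bound $m\leq e^\lambda-1$ mentioned above.

The second inequality is the sprinkling estimate of~\cite{ACCFR}. For
$\delta\in(0,1)$, let $\PP_\delta$, $m_\delta$ and $\lambda_\delta$ refer to
the model with parameters $(1-\delta)p_e$. This model is obtained from the
original one by closing each open edge with probability $\delta$. By Menger's
theorem, doing so disconnects $A$ from $B$ with conditional probability at
least $\delta^N$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:sprinkle}
\PP_\delta(D)\geq\EE\,\delta^N\geq\delta^{m}.
\end{equation}

\subsection{Statement of the results}

Our main result bounds the mean flow by the cost of disconnection, at the same
values of the parameters.

\begin{theorem}\label{thm:main}
For any finite graph, any parameters $(p_e)$ and any disjoint sets $A$ and $B$,
we have $m\leq2\lambda$. In other words,
\begin{equation}\label{eq:main}
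\PP(N=0)\leq\exp\bigl(-\tfrac12\,\EE N\bigr).
\end{equation}
\end{theorem}

If $A$ and $B$ are joined by parallel edges with a common small parameter, then
$m/\lambda$ is close to $1$. The best possible constant in
Theorem~\ref{thm:main} is therefore between $1$ and $2$. Combining the theorem
with~(\ref{eq:sprinkle}), we see that the two measures of connectivity are
equivalent on every graph, up to a small change of the parameters:
\begin{equation}\label{eq:twosided}
\frac{\lambda_\delta}{\log(1/\delta)}\leq m\leq2\lambda .
\end{equation}

Theorem~\ref{thm:main} is a consequence of the following more precise
statement.

\begin{theorem}\label{thm:poisson}
Assume that $\lambda<\infty$. One can construct, on the same probability space,
a configuration $\omega$ of law $\PP$ and random variables $\Lambda\geq0$ and
$\Pi$ such that:
\begin{itemize}
\item conditionally on $\Lambda$, the variable $\Pi$ is Poisson with parameter
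$\Lambda$;
\item $N(\omega)\leq\Pi$, and $N(\omega)=0$ if and only if $\Pi=0$;
\item $\bE\,e^{-\Lambda}=e^{-\lambda}$ and $\bE\Lambda\leq2\lambda$.
\end{itemize}
\end{theorem}

We then derive bounds on both tails of $N$. The first one shows that the upper
tail decays on the scale $1+\lambda$, whereas~(\ref{eq:BK}) alone gives the
scale $e^\lambda$.

\begin{corollary}\label{cor:tails}
If $0<\lambda<\infty$, then for every integer $k\geq1$,
\begin{equation}\label{eq:upper}
\PP\bigl(N\geq k\lceil4\lambda\rceil\bigr)\leq2^{-k}.
\end{equation}
For any $\lambda$, any integer $j\geq0$ and any $\delta\in(0,1)$, writing
$W=\sum_e p_e$, we have
\begin{equation}\label{eq:lower}
\PP(N\leq j)\leq\delta^{-j}e^{-m_\delta/2}
\qquad\text{and}\qquad
\PP(N\leq j)\leq(1+W)^je^{-(m-j)/2}.
\end{equation}
\end{corollary}

Finally, the method applies to edges with general capacities.

\begin{theorem}\label{thm:cap}
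Let $(X_e)_{e\in E}$ be independent nonnegative capacities, with
$\PP(X_e>0)=p_e$ and $\EE[X_e\mid X_e>0]\leq K$ for all $e$. Then the maximal
flow $\Phi$ from $A$ to $B$ satisfies $\EE\Phi\leq2K\lambda$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:poisson} are proved in
Section~\ref{sec:cost}, which uses none of the results recalled above. The
remaining statements and the application to $\mathbb Z^d$ are left to
Section~\ref{sec:cons}.

\section{The cost of disconnection}\label{sec:cost}

\subsection{Comparison with a mixed Poisson variable}

The proof compares the entropy spent in forcing a disconnection with the size
of a cutset. We first describe it informally.

Explore the cluster of $A$ in a configuration $\eta$ conditioned on $D$. The
conditioning makes each examined edge less likely to be open, by an amount
proportional to its conditional probability $\alpha$ of being pivotal. This
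costs an entropy of order $\alpha^2$, and these costs add up to $\lambda$. Now
reopen the suppressed edges, so as to recover an unconditioned configuration
$\omega$. There may be far more than $\lambda$ of them. However, nothing has
changed away from the cluster, so every open path of $\omega$ must leave the
cluster for the last time through an edge that is both reopened and pivotal for
$\eta$. Each of these two requirements contributes one factor $\alpha$. Such
edges therefore form a cutset whose expected size is comparable to the total
entropy.

Sequential couplings of a conditioned measure with a product measure go back to
Russo~\cite{Russo}. Along an exploration, and with the discrepancy expressed
through pivotal probabilities, they were used by Vanneuville~\cite{Vanneuville};
see also~\cite{DRT}. Summing relative entropy along an exploration is the
method of Dewan and Muirhead~\cite{DM}, and bounding a quadratic coupling cost
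by entropy is an idea of Marton~\cite{Marton}. The additional ingredient here
is the last-exit argument of Step~3, which identifies the quadratic cost with
the expected size of a cutset.

\begin{definition}\label{def:explo}
Fix an ordering of $E$. The \emph{exploration} of a configuration $\eta$ starts
with the set $S=A$. At each step, it takes the first edge not yet examined that
can be traversed from a vertex of $S$ to a vertex $w\notin S$. It examines the
state of that edge, and adds $w$ to $S$ if the edge is open. It stops when
there is no such edge. A \emph{history} is the list of the edges examined up to
some step, together with their states.
\end{definition}

We identify a history with the event that it occurs. This event is the cylinder
prescribing the states of the listed edges. When the exploration stops, $S$ is
the set of vertices that can be reached from $A$ by open paths. The complete
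history thus determines whether $D$ occurs.

We will need one numerical inequality, which is proved in
Section~\ref{sec:lemma}. Write
\[
H(q\,|\,p):=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},
\]
where a term with a vanishing prefactor is taken to be $0$.

\begin{lemma}\label{lem:edge}
Let $p\in(0,1)$ and $\alpha\in[0,1]$, and set
\[
q=\frac{p(1-\alpha)}{1-p\alpha},\qquad \ell=-\log(1-p\alpha).
\]
Then $(1-q)\,\alpha\,\ell\leq2H(q\,|\,p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\QQ=\PP(\,\cdot\mid D)$, and let $\eta$ have law $\QQ$.

\medskip
\emph{Step} 1. We begin by describing one step of the exploration under $\QQ$.
Let $\mathcal H$ be the set of histories $h$ with $\QQ(h)>0$ after which the
exploration continues with an edge of parameter less than $1$. Edges of
parameter $1$ are almost surely open under both $\PP$ and $\QQ$, and they will
contribute nothing below.

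For $h\in\mathcal H$, let $e=e(h)$ be the next edge and let $p_h=p_e$. Set
\[
d_0=\PP(D\mid h,\ e\text{ closed}),\qquad d_1=\PP(D\mid h,\ e\text{ open}).
\]
Since $D$ is decreasing and $\PP(D\mid h)>0$, we have $d_1\leq d_0$ and
$d_0>0$. We can therefore define
\[
\alpha_h:=1-\frac{d_1}{d_0}\in[0,1],\qquad
\ell_h:=-\log(1-p_h\alpha_h)<\infty .
\]
The number $\alpha_h$ plays two roles. First, by Bayes' formula,
\begin{equation}\label{eq:q}
q_h:=\QQ(e\text{ open}\mid h)=\frac{p_h(1-\alpha_h)}{1-p_h\alpha_h},
\qquad\text{so that}\qquad (1-q_h)e^{-\ell_h}=1-p_h .
\end{equation}
Second, under $\PP$ conditioned on $h$ and on $e$ being closed, the
configuration lies in $D$ with probability $d_0$. It lies in $D$ even after
opening $e$ with probability $d_1$. Hence
\begin{equation}\label{eq:piv}
\QQ(e\text{ is pivotal}\mid h,\ e\text{ closed})=\frac{d_0-d_1}{d_0}=\alpha_h .
\end{equation}

\medskip
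\emph{Step} 2. We now construct $\omega$. To each edge $e$ that the exploration
of $\eta$ examines and finds closed, assign the number $\ell(e)=\ell_h$, where
$h$ is the history just before $e$ is examined. Set $\ell(e)=0$ for all other
edges. Conditionally on $\eta$, let $(Z_e)_{e\in E}$ be independent Poisson
variables with parameters $\ell(e)$, and define
\[
\omega(e)=1\quad\Longleftrightarrow\quad \eta(e)=1\ \text{ or }\ Z_e\geq1 .
\]
We denote by $\bP$ and $\bE$ the joint law and the corresponding expectation.
We claim that $\omega$ has law $\PP$.

List all the edges as $e_1,\ldots,e_{|E|}$: first the examined edges in the
order of examination, then the remaining ones in the fixed order. Let
$\mathcal F_i$ be generated by $(e_j,\eta(e_j),Z_{e_j})_{j\leq i}$, so that
$e_i$ is $\mathcal F_{i-1}$-measurable. The conditional law of
$(Z_{e_j})_{j<i}$ given $\eta$ depends only on $(e_j,\eta(e_j))_{j<i}$.
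Consequently, the conditional law of $\eta$ given $\mathcal F_{i-1}$ is $\QQ$
conditioned on $(e_j,\eta(e_j))_{j<i}$. It follows that
\begin{equation}\label{eq:fair}
\bP(\omega(e_i)=0\mid\mathcal F_{i-1})=1-p_{e_i}.
\end{equation}
Indeed, this is obvious if $p_{e_i}=1$. If $e_i$ is examined after a history
$h\in\mathcal H$, the left-hand side equals $(1-q_h)e^{-\ell_h}$, and we
use~(\ref{eq:q}). If the exploration has already stopped, its history implies
$D$, so the conditioning on $D$ has no effect on the remaining edges; moreover
$\omega(e_i)=\eta(e_i)$ in that case.

Now fix a configuration $\xi$ with $\PP(\xi)>0$, and let $\pi_e$ be the
$\PP$-probability that $e$ has state $\xi(e)$. By~(\ref{eq:fair}), the products
\[
\prod_{j\leq i}\frac{\mathbf 1\{\omega(e_j)=\xi(e_j)\}}{\pi_{e_j}},
\qquad 0\leq i\leq|E|,
\]
form a martingale of mean $1$. Taking $i=|E|$ gives
$\bP(\omega=\xi)=\prod_e\pi_e=\PP(\xi)$, which proves the claim.

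\medskip
\emph{Step} 3. This is the geometric step. Define
\[
\mathcal C:=\{e:\ e\text{ is pivotal for }\eta\text{ and }Z_e\geq1\}.
\]
We claim that
\begin{equation}\label{eq:cut}
\text{every $\omega$-open path from $A$ to $B$ contains an edge of }\mathcal C.
\end{equation}

Let $S$ be the final set in the exploration of $\eta$. It contains $A$, and it
is disjoint from $B$ because $\eta\in D$. Consider an $\omega$-open path from
$A$ to $B$. Let $u$ be its last vertex in $S$, and let $e$ be the next edge,
leading from $u$ to a vertex $w\notin S$. Since $S$ contains every vertex
reachable from $A$ in $\eta$, we have $\eta(e)=0$. As $\omega(e)=1$, this forces
$Z_e\geq1$.

Every later edge of the path has both endpoints outside $S$, whereas every
examined edge has an endpoint in $S$. The later edges were thus not examined,
so they have the same state in $\eta$ as in $\omega$, and they are open in
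$\eta$. Hence $\eta$ contains an open path from $A$ to $u$ and an open path
from $w$ to $B$, possibly of length zero. This shows that $e$ is pivotal for
$\eta$, and proves~(\ref{eq:cut}).

We now set
\[
\Pi:=\sum_{e\text{ pivotal for }\eta}Z_e,\qquad
\Lambda:=\sum_{e\text{ pivotal for }\eta}\ell(e).
\]
Conditionally on $\eta$, and hence conditionally on $\Lambda$, the variable
$\Pi$ is Poisson with parameter $\Lambda$. By~(\ref{eq:cut}),
\begin{equation}\label{eq:dom}
N(\omega)\leq|\mathcal C|\leq\Pi .
\end{equation}
Conversely, if $\Pi\geq1$, then $\omega\geq\eta^e$ for some pivotal edge $e$,
so that $N(\omega)\geq1$. Thus $N(\omega)$ and $\Pi$ vanish together, and
\[
\bE\,e^{-\Lambda}=\bP(\Pi=0)=\PP(D)=e^{-\lambda}.
\]

\medskip
\emph{Step} 4. It remains to compare $\bE\Lambda$ with $\lambda$. An edge
contributes to $\Lambda$ only if it is examined after some history
$h\in\mathcal H$, is found closed, and is pivotal. By~(\ref{eq:q})
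and~(\ref{eq:piv}),
\begin{equation}\label{eq:ELambda}
\bE\Lambda=\sum_{h\in\mathcal H}\QQ(h)\,(1-q_h)\,\alpha_h\,\ell_h .
\end{equation}

On the other hand, the complete history $h_*$ of $\eta$ implies $D$, so that
\[
\log\frac{\QQ(h_*)}{\PP(h_*)}=\lambda .
\]
The ratio $\QQ(h_*)/\PP(h_*)$ is the product of the ratios of the one-step
transition probabilities. A step following $h\in\mathcal H$ contributes
$q_h/p_h$ if the edge is open and $(1-q_h)/(1-p_h)$ if it is closed. Every
other step contributes $1$. Taking the expectation of the logarithm under
$\QQ$, we obtain
\begin{equation}\label{eq:chain}
\lambda=\sum_{h\in\mathcal H}\QQ(h)\,H(q_h\,|\,p_h).
\end{equation}
By Lemma~\ref{lem:edge}, each term of~(\ref{eq:ELambda}) is at most twice the
corresponding term of~(\ref{eq:chain}). Hence $\bE\Lambda\leq2\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove if $\lambda=\infty$. Otherwise,
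Theorem~\ref{thm:poisson} gives $m\leq\bE\Pi=\bE\Lambda\leq2\lambda$.
\end{proof}

\subsection{The one-edge inequality}\label{sec:lemma}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
By continuity, we may assume that $\alpha<1$. Write $\alpha=1-e^{-\theta}$ with
$\theta\geq0$, and view $\alpha$, $q$ and $\ell$ as functions of $\theta$:
\[
q=\frac{pe^{-\theta}}{1-p+pe^{-\theta}},\qquad
\ell=-\log(1-p+pe^{-\theta}).
\]
Then $\ell'=q$ and $q'=-q(1-q)$. Since $q/p=e^{\ell-\theta}$ and
$(1-q)/(1-p)=e^{\ell}$, we have $H(q\,|\,p)=\ell-\theta q$. Therefore
\begin{equation}\label{eq:dH}
\frac{d}{d\theta}H(q\,|\,p)=\theta\,q(1-q).
\end{equation}
Moreover $(1-q)\alpha=(p-q)/p$, whose derivative is $q(1-q)/p$. Hence
\begin{equation}\label{eq:dL}
\frac{d}{d\theta}\bigl[(1-q)\,\alpha\,\ell\bigr]
=q(1-q)\Bigl(\frac{\ell}{p}+\alpha\Bigr).
\end{equation}
We have $\alpha\leq\theta$, and also $\ell\leq p\theta$ because $\ell(0)=0$ and
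$\ell'=q\leq p$. So~(\ref{eq:dL}) is at most twice~(\ref{eq:dH}). Both sides of
the claimed inequality vanish at $\theta=0$, and the lemma follows by
integration.
\end{proof}

\begin{remark}
The ratio of~(\ref{eq:dL}) to~(\ref{eq:dH}) tends to $2$ as $\theta\to0$, so
the constant in Lemma~\ref{lem:edge} cannot be improved. The term-by-term
comparison of Step~4 therefore cannot give the conjectured bound
$m\leq\lambda$.
\end{remark}

\section{Tail bounds and the flow constant}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
Let $n=\lceil4\lambda\rceil$. Markov's inequality and Theorem~\ref{thm:main}
give $\PP(N\geq n)\leq1/2$, and~(\ref{eq:upper}) follows from~(\ref{eq:BK}).

For the first bound in~(\ref{eq:lower}), combine~(\ref{eq:sprinkle}) with
Theorem~\ref{thm:main} applied to $\PP_\delta$:
\[
\delta^{j}\,\PP(N\leq j)\leq\EE\,\delta^N\leq\PP_\delta(D)\leq e^{-m_\delta/2}.
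\]

For the second, suppose that $N\leq j$. By Menger's theorem, there is a set $C$
of at most $j$ open edges such that $G\setminus C$ contains no open path from
$A$ to $B$. For a fixed $C$, this last event is independent of the states of
the edges of $C$. Deleting an edge decreases $N$ by at most $1$, so the mean
flow in $G\setminus C$ is at least $m-j$. Applying Theorem~\ref{thm:main} to
$G\setminus C$, we get
\[
\PP(N\leq j)\leq e^{-(m-j)/2}\sum_{|C|\leq j}\ \prod_{e\in C}p_e
\leq e^{-(m-j)/2}\sum_{i=0}^jW^i\leq(1+W)^je^{-(m-j)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
We may assume that $\lambda<\infty$. Take $\omega$ and $\mathcal C$ from the
proof of Theorem~\ref{thm:poisson}. Let $(Y_e)$ be independent variables,
independent of everything else, where $Y_e$ has the law of $X_e$ conditioned on
$X_e>0$. Then the capacities $\omega(e)Y_e$ have the same joint law as the $X_e$.

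Any flow for these capacities decomposes into flows along $\omega$-open paths
and cycles. By~(\ref{eq:cut}), each such path from $A$ to $B$ uses an edge of
$\mathcal C$. Hence $\Phi\leq\sum_{e\in\mathcal C}Y_e$. By independence
and~(\ref{eq:dom}),
\[
\EE\Phi\leq K\,\bE|\mathcal C|\leq K\,\bE\Lambda\leq2K\lambda .\qedhere
\]
\end{proof}

We now specialize to $\mathbb Z^d$, with $d\geq2$. Let the capacities be i.i.d.\
copies of an integrable variable $X\geq0$, with $p=\PP(X>0)>0$. Let $\Phi_n$ be
the maximal flow between two opposite faces of the box $\{0,\ldots,n\}^d$,
inside that box. Define the flow constant and the surface tension by
\[
\varphi(X):=\liminf_{n\to\infty}\frac{\EE\Phi_n}{n^{d-1}},\qquad
\sigma(p):=\liminf_{n\to\infty}\frac{-\log\PP(\Phi_n=0)}{n^{d-1}} .
\]
Theorem~\ref{thm:cap}, applied in each box, gives
\begin{equation}\label{eq:Zd}
\varphi(X)\leq2\,\sigma(p)\,\EE[X\mid X>0].
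\end{equation}
For Bernoulli capacities, the flow constant is thus at most twice the surface
tension. This holds uniformly in the dimension and in $p$, including as
$p\downarrow p_c$. Since it comes from an inequality in finite volume, it also
holds for tilted cylinders in any direction, provided that both quantities are
defined with the same domains and the same boundary sets.

\begin{remark}
Theorem~\ref{thm:main} extends to connections to infinity. Let $G$ be infinite
and locally finite, let $A$ be finite, and let $N_\infty$ be the maximal number
of edge-disjoint infinite self-avoiding open paths starting in $A$. Let $N_n$
be the number of edge-disjoint open paths from $A$ to the vertices at distance
$n$ from $A$. Then $N_\infty\leq N_n$, and by K\"onig's lemma the events
$\{N_n=0\}$ increase to $\{N_\infty=0\}$. Letting $n\to\infty$
in~(\ref{eq:main}) gives
\[
\PP(A\text{ is not connected to infinity})\leq
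\exp\bigl(-\tfrac12\,\EE N_\infty\bigr).
\]
\end{remark}

\end{document}
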